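\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{Online Matroid Intersection with Random Arrivals: Beyond $1-1/e$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online matroid intersection, the generalization of online bipartite matching in which the offline side is an arbitrary matroid. Under random arrivals, the bipartite problem has been known since 2011 to admit competitive ratios above $1-1/e$. For matroids, the best guarantee has remained the $1-1/e$ of Wang and Wong (EC 2016).

We show that $1-1/e$ is not the limit. We give a polynomial-time integral algorithm that is $(1-1/e+3\cdot10^{-6})$-competitive for every matroid. The gain is much larger in two settings: we obtain $0.6862$ for the fractional problem on arbitrary matroids, and $0.6862$ for integral welfare maximization with matroid rank valuations. All three proofs adapt the two-threshold analysis that Peng and Tang (EC 2025) used for Ranking. The last two reduce to their linear program. The first is self-contained and uses no computer calculation.
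\end{abstract}

\section{Introduction}

Karp, Vazirani, and Vazirani~\cite{KVV} determined the optimal competitive ratio of online bipartite matching under adversarial arrivals. It equals $1-1/e$ and is attained by Ranking. When the online vertices come in a uniformly random order, the greedy algorithm already attains this ratio~\cite{GM}, and Ranking exceeds it~\cite{KMT,MY}. A line of primal-dual analyses~\cite{HTWZ,JW,PT,PT2} has extended the improvement to vertex-weighted graphs, and the best ratio is now $0.698$.

In \emph{online matroid intersection}, the offline vertices are replaced by a matroid. Each online vertex brings a set of elements. The algorithm immediately selects at most one of them, and it must keep its selection independent. Partition matroids give bipartite matching. Other matroids express nested quotas, acyclicity in a network, or linear independence.

Wang and Wong~\cite{WW} obtained a $(1-1/e)$-competitive algorithm for this problem under random arrivals. Hathcock et al.~\cite{HJPSZ} obtained $1-1/e$ under adversarial arrivals in two settings: the fractional problem, and the integral special case of welfare maximization with matroid rank valuations. To our knowledge, no ratio above $1-1/e$ was known under random arrivals for any of these three problems. For the general integral problem there is an evident obstacle. Ranking gains over greedy by permuting the offline vertices, and a general matroid has no offline vertices to permute.

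Our main result is that random arrivals allow a better ratio for every matroid.

\begin{theorem}\label{thm:main}
There is a polynomial-time randomized integral algorithm for online matroid intersection with random arrivals whose competitive ratio is at least $1-1/e+3\cdot 10^{-6}$.
\end{theorem}

The constant is small, and we have not optimized it. Its significance is that it exceeds both the ratio of greedy under random arrivals~\cite{GM} and the ratio of every algorithm under adversarial arrivals~\cite{KVV}. In the two settings of Hathcock et al.\ we come close to the best bipartite bound.

\begin{theorem}\label{thm:frac}
There is a deterministic $0.6862$-competitive algorithm for fractional online matroid intersection with random arrivals.
\end{theorem}

\begin{theorem}\label{thm:welfare}
Ranking is $0.6862$-competitive for online welfare maximization with matroid rank valuations and random arrivals.
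\end{theorem}

\paragraph{Two Thresholds.}
We start from the analysis of Peng and Tang~\cite{PT}, which builds on Huang et al.~\cite{HTWZ}. One fixes an optimal edge and all randomness outside that edge, and describes the outcome by two threshold curves. Between the curves, the two endpoints are matched to each other. Peng and Tang account for this whole region and optimize the gain sharing against all pairs of curves on a grid. We show that the same region exists in matroids once ``is matched to its optimal partner'' is replaced by ``causes its optimal element to be spanned''. This gives Theorems~\ref{thm:frac} and~\ref{thm:welfare}.

\paragraph{Trading Early Selections.}
Theorem~\ref{thm:main} needs a substitute for the offline ranks. We simulate greedy and withhold a small random fraction of its early selections. If greedy is close to its worst case, then many later vertices have all their elements in the span of the early selections. These vertices would be wasted by greedy, and they can refill almost all the gaps. Withholding and refilling follow Guruganesh and Singla~\cite{GS}, who used them to beat $1/2$ when single elements arrive.

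The new question is what the vertices freed by withholding should select. We let them select from a second simulation, in which every early vertex takes two greedy steps, and we prove two facts. First, the second simulation spans substantially more than greedy, unless greedy itself beats $1-1/e$. Here the two thresholds are the times at which the residual rank of a vertex drops to one and to zero. Second, each additional dimension obtained early is worth about $1/e$ at the end. This is more than we lose in the refilling.

\subsection{Further Related Works}
The randomized primal-dual analysis of Ranking is due to Devanur, Jain, and Kleinberg~\cite{DJK}. Choosing at random between two greedy candidates is a familiar device from edge-weighted matching~\cite{FHTZ}. No algorithm for random arrivals has ratio above $0.823$, even on bipartite graphs~\cite{MOS}.

Buchbinder et al.~\cite{BGHKS} study our arrival model with recourse. The model of Guruganesh and Singla~\cite{GS} generalizes edge arrivals rather than vertex arrivals; see Feng, Li, and Yang~\cite{FLY} for recent progress on graphs. In matroid prophet secretary~\cite{EHKS,EH}, single elements arrive in random order with weights drawn from known distributions. Our algorithms receive no distributional information.

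\section{Preliminaries}\label{sec:prelim}

Let $M$ be a matroid with rank function $r$, and write $r(S\mid T)=r(S\cup T)-r(T)$. The ground set is partitioned into parts $P_u$, one for each online vertex $u\in R$. The parts are revealed in a uniformly random order, and the algorithm has an independence oracle for the revealed elements. When $u$ arrives, the algorithm may irrevocably select one element of $P_u$, subject to the selected set being independent. The goal is to select as many elements as possible.

Fix an optimal solution $\{e_u:u\in R^*\}$, where $R^*\subseteq R$ and $e_u\in P_u$. Let $\OPT=|R^*|>0$. Since the elements $e_u$ are independent, every set $S$ satisfies
\begin{equation}\label{eq:count}
|\{u\in R^*:P_u\subseteq\spn(S)\}|\le r(S).
\end{equation}
As usual, we generate the order by independent arrival times $x_u$, uniform in $[0,1]$. An algorithm that knows $|R|$ can simulate these times by sorting $|R|$ uniform samples. Only the algorithm of Theorem~\ref{thm:main} needs them.

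\paragraph{Greedy Steps.}
Fix an arbitrary order within each part. A \emph{step} of $P$ on a set $S$ adds to $S$ the first element of $P$ outside $\spn(S)$. If $P\subseteq\spn(S)$, the step \emph{fails} and adds nothing.

\begin{lemma}\label{lem:mono}
Suppose that $\spn(S)\subseteq\spn(S')$. If a step of $P$ fails on $S$, then it fails on $S'$. Moreover, the inclusion of the spans still holds after a step of $P$ on both sets.
\end{lemma}
\begin{proof}
The first claim is immediate. Suppose that the step adds $e$ to $S$. All elements of $P$ before $e$ lie in $\spn(S)\subseteq\spn(S')$. Hence either $e\in\spn(S')$ already, or the step adds $e$ to $S'$.
\end{proof}

A \emph{cascade} is a list of stations, each with a matroid and an initially empty set. A \emph{token} specifies a part for each station. Tokens arrive one at a time. Each attempts a step at the stations in order, and stops at its first success.

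\begin{lemma}\label{lem:cascade}
If some tokens are deleted from the input of a cascade, then every station is visited by a subsequence of its former visitors, and its span at any given time can only shrink.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:mono} and induction over the tokens, the span at the first station can only shrink. A token that fails there after the deletion therefore also failed before it. Repeat the argument for the following stations.
\end{proof}

\paragraph{Gain Sharing.}
Divide the time into $m$ equal stages $0,\dots,m-1$. The next lemma lets us pass the revenue of an independent set to the optimal elements that it spans.

\begin{lemma}\label{lem:share}
Let $S$ be an independent set that grows over time, and let $O$ be an independent set. For $e\in O$, let $s(e)$ be the stage in which $S$ first spans $e$, with $s(e)=m$ if it never does. If $c(0)\ge\dots\ge c(m)=0$, then
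\[
\sum_{e\in S}c(\text{the stage in which $e$ is added})\ \ge\ \sum_{e\in O}c(s(e)).
\]
\end{lemma}
\begin{proof}
For each $i<m$, the number of $e\in O$ with $s(e)\le i$ is at most the size of $S$ at the end of stage $i$. Multiply by $c(i)-c(i+1)$ and sum over $i$.
\end{proof}

\subsection{The Optimization Problem on a Grid}

We cite the following computer-assisted result. It is not used for Theorem~\ref{thm:main}.

\begin{theorem}[Peng and Tang~\cite{PT}]\label{thm:grid}
Let $m=11$ and $\ell=12$. There is a table $g:\{0,\dots,m\}\times\{0,\dots,\ell\}\to[0,1]$, non-increasing in its first argument and non-decreasing in its second, with $g(i,\ell)=1$ for all $i$ and $g(m,j)=0$ for $j<\ell$, that has the following property.

Take any integers $0\le b_i\le a_i\le\ell$, for $0\le i<m$, with $b_0\le\dots\le b_{m-1}$. Put $b_j^-=\min(\{i:b_i>j\}\cup\{m\})$ and
\[
c_{ij}=\begin{cases}
1 & \text{if } b_i\le j<a_i,\\
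1-g(i,a_i)+g(b_j^-,j) & \text{otherwise.}
\end{cases}
\]
Then $\frac{1}{m\ell}\sum_{i=0}^{m-1}\sum_{j=0}^{\ell-1}c_{ij}\ge0.6862$.
\end{theorem}

This is their program (LP: Lower Bound), with the value reported in their Table~1. To match the two forms, note that exactly $m-b_j^-$ stages $i$ have $b_i>j$. Hence the terms $g(b_j^-,j)$ with $j<b_i$ contribute $\frac1\ell\sum_j(1-b_j^-/m)\,g(b_j^-,j)$ to the average.

\section{Discretization}\label{sec:grid}

In this section, $m$, $\ell$ and $g$ are those of Theorem~\ref{thm:grid}. We write an arrival time as $x_u=(i+\zeta)/m$, where the stage $i$ and the \emph{offset} $\zeta\in[0,1)$ are independent and uniform.

\subsection{Fractional Matroid Intersection}

A fractional algorithm assigns nonnegative amounts to the elements of $P_u$ when $u$ arrives. The total amount must be at most $1$ on each part and at most $r(S)$ on each set $S$. The objective is the total amount assigned.

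We use a discrete form of water-filling, whose continuous form for matroids appears in~\cite{HJPSZ}. Consider a cascade of $\ell$ stations, each with the matroid $M$, and call their sets $I_0,\dots,I_{\ell-1}$. Each vertex $u$ releases $\ell$ tokens, which use the part $P_u$ at every station. We output the average of the indicator vectors of the sets $I_j$. This is feasible, since each $I_j$ is independent and each vertex adds at most $\ell$ elements in total. A token visits a station only if its part is spanned at the previous one, so at all times
\begin{equation}\label{eq:nested}
\spn(I_0)\supseteq\spn(I_1)\supseteq\dots\supseteq\spn(I_{\ell-1}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
When a token of $u$ succeeds at station $j$ in stage $i$, give $1-g(i,j)$ to $u$ and $g(i,j)$ to the station. Let $t_u$ be the total received by $u$, and let $s_j(u)$ be the stage in which $I_j$ first spans $e_u$ (or $m$ if it never does). By Lemma~\ref{lem:share},
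\begin{equation}\label{eq:fracdual}
\ell\cdot\ALG\ \ge\ \sum_{u\in R^*}\Big(t_u+\sum_{j=0}^{\ell-1}g(s_j(u),j)\Big).
\end{equation}
Fix $u\in R^*$, its offset $\zeta$, and all other arrival times. Only the stage $i$ of $u$ remains random.

Let $b_i$ be the number of stations that span $e_u$ just before time $(i+\zeta)/m$ in the run without $u$. By~\eqref{eq:nested}, these are the stations $j<b_i$. The sequence $b_i$ is non-decreasing. By Lemma~\ref{lem:cascade}, adding $u$ can only enlarge the spans, so $s_j(u)\le b_j^-$ in whichever stage $u$ arrives.

Now let $u$ arrive in stage $i$. Let $a_i'$ be the number of stations that span $P_u$ immediately after its tokens are processed, and let $a_i=\max(a_i',b_i)$. Every successful token of $u$ stops at a station $j\le a_i'$, and all its tokens succeed if $a_i'<\ell$. As $g(i,\ell)=1$, each of the $\ell$ tokens gives $u$ at least $1-g(i,a_i)$.

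For $b_i\le j<a_i$, station $j$ spans $e_u$ after the arrival of $u$ but not before. So some token of $u$ succeeds there, and $s_j(u)=i$. That token and the term $g(s_j(u),j)$ together contribute $1$. Pair the remaining tokens arbitrarily with the remaining stations $j$. Each such pair contributes at least $1-g(i,a_i)+g(b_j^-,j)$.

The summand of $u$ in~\eqref{eq:fracdual} is thus at least $\sum_j c_{ij}$. By Theorem~\ref{thm:grid}, its average over $i$ is at least $0.6862\,\ell$.
\end{proof}

\subsection{Matroid Rank Valuations}

Here the online vertices are items. Each offline agent $v$ has a matroid $M_v$ on the items, and values a bundle by its rank in $M_v$. Items are allocated on arrival, and the objective is the sum of the values. This is the special case of our problem in which $M$ is the direct sum of the $M_v$ and each part consists of the copies of one item.

Ranking, as extended to this setting in~\cite{HJPSZ}, draws an independent uniform $y_v\in[0,1)$ for each agent. Each item goes to the agent with the smallest $y_v$ among those whose value it increases. This is a cascade with the agents as stations and the items as tokens.

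\begin{proof}[Proof of Theorem~\ref{thm:welfare}]
Call $j_v=\lfloor\ell y_v\rfloor$ the level of $v$. When $v$ receives $u$ in stage $i$, give $t_u=1-g(i,j_v)$ to $u$ and $g(i,j_v)$ to $v$. An unallocated item has $t_u=0$. Let the optimum consist of disjoint bundles $O_v$, each independent in $M_v$. Let $s_v(u)$ be the stage in which the bundle of $v$ first spans $u$ (or $m$ if it never does). By Lemma~\ref{lem:share},
\begin{equation}\label{eq:welfaredual}
\ALG\ \ge\ \sum_v\sum_{u\in O_v}\big(t_u+g(s_v(u),j_v)\big).
\end{equation}
Fix $v$ and $u\in O_v$. Condition on the offset of $u$, the fractional part of $\ell y_v$, and all other times and ranks. The stage $i$ of $u$ and the level $j$ of $v$ remain independent and uniform.

Call $(i,j)$ \emph{blocked} if, in the run without $u$, the bundle of $v$ spans $u$ before time $x_u$. The span of this bundle is the span of all items that have visited $v$. Increasing $i$ or decreasing $j$ only adds visitors. Hence $(i,j)$ is blocked exactly when $j<b_i$, for a non-decreasing sequence $b_i$. Lemma~\ref{lem:cascade} gives $s_v(u)\le b_j^-$ for all $(i,j)$.

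Let $w_i$ be the agent who receives $u$ when $u$ arrives in stage $i$ and $v$ is absent. Let $a_i'$ be the number of levels at which $v$ precedes $w_i$, with $a_i'=\ell$ if there is no such agent. The level of $w_i$ is at most $a_i'$. Put $a_i=\max(a_i',b_i)$.

Inserting $v$ does not affect the agents before it, and it deletes tokens from the input of the agents after it. By Lemma~\ref{lem:cascade}, if $w_i$ exists then $u$ is received by $w_i$ or by an earlier agent. Thus $t_u\ge1-g(i,a_i)$ in all cases.

Finally, suppose that $b_i\le j<a_i$. Then all agents before $v$ refuse $u$, and $v$ accepts it. So $t_u=1-g(i,j)$ and $s_v(u)=i$. We conclude that the summand in~\eqref{eq:welfaredual} is at least $c_{ij}$ for every $(i,j)$, and Theorem~\ref{thm:grid} finishes the proof.
\end{proof}

\section{The Integral Algorithm}\label{sec:integral}

We now turn to Theorem~\ref{thm:main}. Each vertex \emph{proposes} at most one element of its part. The algorithm selects a proposal whenever this preserves independence. Its value is therefore the rank of the set of all proposals. The proposals come from four auxiliary sets $G,D,H,Y$.

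\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
Let $\varepsilon=1/200$ and draw $\tau$ uniformly from $[0,1/25]$. Start with $G=D=\emptyset$.
\begin{enumerate}
\item An \emph{early} vertex $u$, with $x_u<\tau$, takes one step on $G$ and two steps on $D$. Independently of everything else, it proposes
\begin{itemize}
\item with probability $1-\varepsilon$, the result of its step on $G$;
\item with probability $\varepsilon/2$ each, the result of its first or second step on $D$.
\end{itemize}
Let $K$ be the set of proposals taken from $G$, and $X$ the set of those taken from $D$.
\item At time $\tau$, let $F=\spn(G)$, and initialize $H=G\cup X$ and $Y=K$.
\item A \emph{late} vertex $u$, with $x_u\ge\tau$, takes a step on $Y$ if $P_u\subseteq F$, and a step on $H$ otherwise. It proposes the result.
\end{enumerate}
A failed step produces no proposal.
\end{minipage}}
\end{center}

The algorithm uses a number of oracle calls linear in the size of the ground set.

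For the analysis, we continue both $G$ and $D$ with one step per late vertex. Thus $G$ is the ordinary greedy process and does not depend on $\tau$. A step on $H$ would fail for a vertex with $P_u\subseteq F$, so we may regard every late vertex as taking a step on $H$.

A subscript $t$ denotes the state just before time $t$, with $H_\tau=G_\tau\cup X$. A superscript $-u$ denotes the process run without $u$, using the same times and random choices for the other vertices. Such a process is independent of $x_u$. Lemma~\ref{lem:mono} gives
\begin{equation}\label{eq:incl}
\begin{gathered}
\spn(G_t^{-u})\subseteq\spn(G_t)\subseteq\spn(D_t),\qquad
\spn(G_t^{-u})\subseteq\spn(D_t^{-u})\subseteq\spn(D_t),\\
\spn(G_t)\subseteq\spn(H_t)\quad\text{for }t\ge\tau.
\end{gathered}
\end{equation}
It also gives $\spn(H_t^{-u})\subseteq\spn(H_t)$ \emph{when $u$ is late}. We do not claim this last inclusion for early vertices, since they influence $X$.

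Throughout this section, $\tau\in[0,1/25]$ is fixed. Let $Y_1$ and $H_1$ be the final sets.

\begin{lemma}\label{lem:split}
$\ALG\ge r(H_1)-\big(|G_\tau|-|Y_1|\big)$.
\end{lemma}
\begin{proof}
The proposals are $Y_1\cup W$, where $W$ consists of $X$ and the elements added to $H$ by late vertices. The set $Y_1$ is independent and contained in $F$. By submodularity,
\[
r(Y_1\cup W)\ge|Y_1|+r(W\mid G_\tau)=|Y_1|+r(H_1)-|G_\tau|.\qedhere
\]
\end{proof}

\subsection{The Surplus of Greedy}

Define
\[
\gamma(t)=\frac{\E|G_t|}{\OPT},\qquad
\varphi(t)=\frac1\OPT\sum_{u\in R^*}\Pr\big[P_u\subseteq\spn(G_t^{-u})\big],\qquad
z(t)=\gamma'(t)+\gamma(t)-1.
\]
A vertex $u$ that arrives at time $t$ sees the state $G_t^{-u}$. Therefore
\[
\gamma'(t)=\frac1\OPT\sum_{u\in R}\Pr\big[P_u\not\subseteq\spn(G_t^{-u})\big]\ \ge\ 1-\varphi(t).
\]
We use the same formula below for the other processes. All functions involved are piecewise polynomial in $t$. By~\eqref{eq:count} and~\eqref{eq:incl}, we also have $\varphi\le\gamma$. Hence
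\begin{equation}\label{eq:slack}
z(t)\ \ge\ \gamma(t)-\varphi(t)\ \ge\ 0.
\end{equation}
Solving the equation that defines $z$ gives $\gamma(t)=1-e^{-t}+\int_0^tz(s)e^{s-t}\dd s$. We call
\[
\Lambda=\int_0^1z(s)\,e^{s-1}\dd s\ \ge\ 0
\]
the \emph{surplus} of greedy. It satisfies
\begin{equation}\label{eq:surplus}
\gamma(1)=1-\frac1e+\Lambda,\qquad \int_0^1z(s)\dd s\le e\Lambda,\qquad \gamma(t)\le1-e^{-t}+e\Lambda .
\end{equation}
The first identity recovers the known $1-1/e$ guarantee.

\subsection{The Gain from Two Steps}

Let $d=\E\big[|D_\tau|-|G_\tau|\big]/\OPT$, which is nonnegative by~\eqref{eq:incl}. We show that $d$ is proportional to $\tau$ unless greedy has a surplus.

\begin{lemma}\label{lem:double}
$d\ge0.57\,\tau-7\Lambda$.
\end{lemma}
\begin{proof}
For $u\in R^*$, consider the residual rank $k_u(t)=r(P_u\mid D_t^{-u})$. It is non-increasing in $t$ and independent of $x_u$. Define
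\[
\omega(t)=\frac{\E|D_t|}\OPT,\qquad
\rho=\frac1\OPT\sum_{u\in R^*}\Pr[k_u(\tau)\le1],\qquad
\psi(t)=\frac1\OPT\sum_{u\in R^*}\Pr[k_u(t)=0].
\]
By~\eqref{eq:count} and~\eqref{eq:incl}, we have $\varphi(t)\le\psi(t)\le\omega(t)$.

\emph{Before time $\tau$.} A vertex $u\in R^*$ arriving at $t<\tau$ adds $\min(2,k_u(t))$ elements to $D$. Hence $\omega'(t)\ge2-\rho-\psi(t)\ge2-\rho-\omega(t)$, and $\omega(\tau)\ge(2-\rho)(1-e^{-\tau})$. With~\eqref{eq:surplus}, this gives
\begin{equation}\label{eq:early}
d\ \ge\ (1-\rho)(1-e^{-\tau})-e\Lambda.
\end{equation}

\emph{After time $\tau$.} Fix $t\in(\tau,1)$ and put $\lambda=t-\tau$. The part $P_u$ lies in $\spn(D_t)$ in each of the following two disjoint events.
\begin{itemize}
\item $k_u(t)=0$. This case follows from~\eqref{eq:incl}.
\item $k_u(\tau)\le1$, $k_u(t)>0$, and $x_u\in[\tau,t)$. Here $u$ arrives between its two thresholds, with residual rank exactly one, so its own step completes the span of $P_u$.
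\end{itemize}
The second event has probability at least $\lambda\big(\Pr[k_u(\tau)\le1]-\Pr[k_u(t)=0]\big)$. Summing over $u\in R^*$ and using~\eqref{eq:count}, we obtain
\[
\omega(t)\ \ge\ (1-\lambda)\psi(t)+\lambda\rho .
\]
A late step that succeeds on $D$ also succeeds on $G$, so $\omega(t)\le\gamma(t)+d$. Moreover, $\psi(t)\ge\varphi(t)\ge\gamma(t)-z(t)$ by~\eqref{eq:slack}. Substituting both bounds yields
\[
\rho\ \le\ \gamma(t)+\frac{d+z(t)}{t-\tau}.
\]

Now average over $t\in[0.25,0.35]$. On this interval, $t-\tau\ge1/5$ and $\gamma(t)\le0.3+e\Lambda$, and the average of $z$ is at most $10e\Lambda$. Hence
\[
\rho\le0.3+5d+51e\Lambda\le0.3+5d+139\Lambda.
\]
Insert this into~\eqref{eq:early}. Since $0.98\tau\le1-e^{-\tau}\le\tau\le0.04$, we get
\[
1.2\,d\ \ge\ (1+5\tau)d\ \ge\ 0.686\,\tau-(139\tau+e)\Lambda\ \ge\ 0.686\,\tau-8.3\Lambda.\qedhere
\]
\end{proof}

\subsection{Preserving the Gain}

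For $t\ge\tau$, let $\eta(t)=\E[r(H_t)]/\OPT$ and $\Delta(t)=\eta(t)-\gamma(t)$. By~\eqref{eq:incl}, $\Delta(t)\ge0$.

\begin{lemma}\label{lem:preserve}
$\displaystyle\Delta(1)\ge\frac{\varepsilon d}{2e}-\frac{\Lambda}{1-\tau}$.
\end{lemma}
\begin{proof}
Condition on the arrival times. Extend $G_\tau$ to a basis of $\spn(D_\tau)$ by adding a set $B\subseteq D_\tau$. Then $|B|=|D_\tau|-|G_\tau|$ and $r(X\mid G_\tau)\ge|X\cap B|$. Each element of $D_\tau$ belongs to $X$ with probability $\varepsilon/2$. Therefore $\Delta(\tau)\ge\varepsilon d/2$.

For $t>\tau$, put $\varphi^+(t)=\frac1\OPT\sum_{u\in R^*}\Pr[P_u\subseteq\spn(H_t^{-u})]$. As for greedy, $\eta'(t)\ge1-\varphi^+(t)$.

To bound $\varphi^+$, we count late and early vertices by different processes. If $u$ is late and $P_u\subseteq\spn(H_t^{-u})$, then $P_u\subseteq\spn(H_t)$. If $u$ is early and $P_u\subseteq\spn(G_t^{-u})$, the same conclusion holds by~\eqref{eq:incl}. Both $H^{-u}$ and $G^{-u}$ are independent of $x_u$. So~\eqref{eq:count} and~\eqref{eq:slack} give
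\[
\eta\ \ge\ (1-\tau)\varphi^++\tau\varphi\ \ge\ (1-\tau)\varphi^++\tau(\gamma-z).
\]
Equivalently, $\varphi^+\le\gamma+(\Delta+\tau z)/(1-\tau)$. Since $\gamma'=1-\gamma+z$, it follows that
\[
\Delta'\ \ge\ -z-\frac{\Delta+\tau z}{1-\tau}\ =\ -\frac{\Delta+z}{1-\tau}.
\]
Integrating from $\tau$ to $1$,
\[
\Delta(1)\ \ge\ \frac{\Delta(\tau)}e-\frac1{1-\tau}\int_\tau^1z(t)\,e^{-(1-t)/(1-\tau)}\dd t\ \ge\ \frac{\varepsilon d}{2e}-\frac\Lambda{1-\tau}.\qedhere
\]
\end{proof}

\subsection{The Cost of Withholding}

The next lemma is a form of the sampling lemma of Guruganesh and Singla~\cite{GS}. We include a proof by deferred decisions.

\begin{lemma}\label{lem:refill}
Condition on all arrival times, and let $U=\{u\in R^*:x_u\ge\tau,\ P_u\subseteq F\}$. Then
\[
\E\big[|Y_1|-|K|\big]\ \ge\ \frac{\varepsilon}{1+\varepsilon}\,|U|.
\]
\end{lemma}
\begin{proof}
The conditioning fixes $G_\tau$ and the sequence of vertices that take steps on $Y$. Each element of $G_\tau$ belongs to $K$ independently with probability $1-\varepsilon$. We reveal these memberships only as needed.

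Let $J\subseteq G_\tau$ be the set of elements whose membership is still hidden. We maintain a set $C$, disjoint from $J$, such that
\[
C\cup J\text{ is a basis of }F\qquad\text{and}\qquad Y=C\cup(K\cap J).
\]
Initially $C=\emptyset$ and $J=G_\tau$.

To simulate the step of a vertex $u$, repeat the following while $P_u\not\subseteq\spn(C)$. Let $e$ be the first element of $P_u$ outside $\spn(C)$. Its fundamental circuit with respect to $C\cup J$ contains some $b\in J$. Reveal whether $b\in K$.
\begin{itemize}
\item If $b\in K$, move $b$ from $J$ to $C$ and continue.
\item If $b\notin K$, then $Y\subseteq(C\cup J)\setminus\{b\}$, and this set does not span $e$. All earlier elements of $P_u$ lie in $\spn(C)\subseteq\spn(Y)$. So the step of $u$ adds $e$ to $Y$. Add $e$ to $C$, delete $b$ from $J$, and finish with $u$.
\end{itemize}
Both cases preserve the invariants. If the loop ends without the second case, then $P_u\subseteq\spn(C)$ and the step fails.

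Let $N$ be the number of revealed memberships, and let $S=|Y_1|-|K|$ be the number of successful steps. Given the past, each revelation falls into the second case with probability $\varepsilon$. Thus $\E S=\varepsilon\,\E N$. Each revelation adds one element to $C$, so the final $C$ has rank $N$. By~\eqref{eq:count}, at most $N$ vertices of $U$ fail. Hence $|U|\le\E S+\E N=(1+1/\varepsilon)\,\E S$.
\end{proof}

\begin{lemma}\label{lem:cost}
$\displaystyle\frac{\E\big[|G_\tau|-|Y_1|\big]}{\OPT}\le\varepsilon z(\tau)+\varepsilon(\tau+\varepsilon)(\tau+e\Lambda)$.
\end{lemma}
\begin{proof}
If $u$ is late, then $G_\tau=G_\tau^{-u}$. So $\E|U|=(1-\tau)\varphi(\tau)\,\OPT$. Also $\E|K|=(1-\varepsilon)\gamma(\tau)\,\OPT$. By Lemma~\ref{lem:refill} and the inequality $(1-\tau)/(1+\varepsilon)\ge1-\tau-\varepsilon$, the left-hand side is at most
\[
\varepsilon\big(\gamma(\tau)-\varphi(\tau)\big)+\varepsilon(\tau+\varepsilon)\varphi(\tau).
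\]
Now use $\gamma(\tau)-\varphi(\tau)\le z(\tau)$ and $\varphi(\tau)\le\gamma(\tau)\le\tau+e\Lambda$, from~\eqref{eq:slack} and~\eqref{eq:surplus}.
\end{proof}

\section{Numerical Bound}\label{sec:num}

It remains to combine the lemmas. For small $\Lambda$, the gain is of order $\varepsilon\tau$, while the cost is of order $\varepsilon\tau(\tau+\varepsilon)$ plus the term $\varepsilon z(\tau)$. We choose $\tau$ at random so that the surplus of greedy pays for this last term.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\tau\le1/25$. Since $\Delta(1)\ge0$, we may multiply the lower bound of Lemma~\ref{lem:preserve} by $3/5$. With Lemma~\ref{lem:double} and $\varepsilon=1/200$, this gives
\[
\Delta(1)\ \ge\ \frac{3\varepsilon}{10e}\,(0.57\,\tau-7\Lambda)-\frac58\Lambda\ \ge\ 0.0629\,\varepsilon\tau-0.63\,\Lambda .
\]
The bound of Lemma~\ref{lem:cost} is at most $\varepsilon z(\tau)+\varepsilon\tau(\tau+\varepsilon)+0.001\Lambda$. We have $\eta(1)=1-1/e+\Lambda+\Delta(1)$, so Lemma~\ref{lem:split} implies
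\[
\frac{\E[\ALG\mid\tau]}{\OPT}\ \ge\ 1-\frac1e+0.369\,\Lambda-\varepsilon z(\tau)+\varepsilon\big(0.0629\,\tau-\tau^2-\varepsilon\tau\big).
\]
Neither $z$ nor $\Lambda$ depends on $\tau$. For $\tau$ uniform in $[0,1/25]$, we have $\E\tau=1/50$ and $\E\tau^2=1/1875$. By~\eqref{eq:surplus}, we also have $\varepsilon\,\E z(\tau)\le25\varepsilon e\Lambda\le0.34\,\Lambda$. Therefore
\[
\frac{\E[\ALG]}{\OPT}\ \ge\ 1-\frac1e+0.029\,\Lambda+\frac{0.001258-0.000534-0.0001}{200}\ >\ 1-\frac1e+3\cdot10^{-6}.\qedhere
\]
\end{proof}

\section{Discussion}

Random arrivals allow a ratio strictly above $1-1/e$ for online matroid intersection, as they do for bipartite matching. Several questions remain.

\begin{itemize}
\item For general matroids, our integral guarantee is far below our fractional one. The fractional algorithm maintains only twelve independent sets. Can they be rounded online with a small enough loss to retain a substantial part of the ratio $0.6862$?
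\item Theorem~\ref{thm:welfare} treats unweighted agents. Its proof uses the fact that the order of the agents does not change over time. This fails for weighted agents under the time-dependent prices of~\cite{HTWZ,PT}, so the weighted case needs a further argument.
\item We know of no separation between general matroids and bipartite graphs under random arrivals. Do the two problems have the same optimal competitive ratio?
\end{itemize}

\end{document}
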